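\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defnot}[theorem]{Definition and Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\N}[1]{\overline{N}_{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Indinf}{Indinf}
\DeclareMathOperator{\Teninf}{Teninf}

\begin{document}

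\centerline{\Large\bf A short proof of Bouc's theorem}
\vspace{1ex}
\centerline{\Large\bf on units of Burnside rings of $p$-groups}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} This note gives an elementary proof of Bouc's theorem that the unit groups of Burnside rings form a rational $p$-biset functor. The theorem provides a basis of $B^\times(P)$, for a $p$-group $P$, indexed by the rational irreducible representations of $P$ of trivial, order~2 or dihedral type. The proof rests on a four-term identity of Yoshida, which determines a unit of a 2-group by induction, and on Mackey's formula. It needs neither the relations between permutation representations, nor the idempotents of the Burnside algebra, nor any theorem on rational biset functors.\par}

\section{Introduction}

Let $G$ be a finite group, and let $B^\times(G)$ be the unit group of its Burnside ring $B(G)$. It is an elementary abelian 2-group, and the problem is to find a basis of it. T.~tom Dieck \cite{tomdieck} attached a unit to each real representation of $G$, T.~Matsuda \cite{matsuda} settled the abelian case, and T.~Yoshida \cite{yoshida} found a criterion for a family of signs to define a unit. For 2-groups, J.~Tornehave \cite{tornehave} showed that every unit comes from a real representation, and E.~Yal\c{c}\i n \cite{yalcin} proved this algebraically, by means of an induction theorem.

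For a $p$-group $P$, the problem was solved by S.~Bouc \cite{units}: the functor $B^\times$ is rational, and each genetic basis of $P$ yields a basis of $B^\times(P)$. His proof has three main inputs. The first is a list of generators for the kernel of $B(P)\to R_\Q(P)$, obtained in the course of the classification of endo-permutation modules (\cite{dade}, Corollary~6.16). The second is the stability of rational functors under duals and subfunctors. The third is a computation of faithful units from the primitive idempotents of $\Q B(P)$. The later presentation of $B^\times$ in \cite{presentation} also relies on these inputs.

The proof given here uses none of them. It keeps only the easy half of Yoshida's criterion, written as a four-term identity. One use of this identity treats all the groups of normal 2-rank~1 together, and the dihedral groups come out of the argument as the only exception. Two more uses treat all the other 2-groups, whether their centre is cyclic or not. It follows that each solution of the identity is the parity of the dimension function of a real representation. Splitting this representation into irreducible ones gives the basis. Apart from textbook facts, we quote only the description of the irreducible $\Q P$-modules by genetic subgroups, which is needed to state the theorem and does not involve units.

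The closest earlier work is the following. For units, the conclusion of Theorem~\ref{real} is Tornehave's theorem. Induction over a central involution and a normal four-group goes back to P.~Roquette \cite{roquette}. It is the framework of Yal\c{c}\i n's proof, and of Bouc's rationality criterion (\cite{rational}, Theorem~3.1). The section of order~8 implicit in (\ref{outside}) is used in Section~3 of \cite{rational}. L.~Barker \cite{barker} extended the genetic theory to all fields of characteristic zero, and related it to units; Lemma~\ref{genetic} is a small part of that theory. So our contribution is the shorter argument, not the statements.

Section~2 recalls genetic subgroups, and passes from rational to real representations. Section~3 introduces the four-term identity. Section~4 solves it for groups of normal 2-rank~1, and Section~5 for all 2-groups. Bouc's theorem is deduced in Section~6.

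\section{Genetic subgroups and real representations}

\begin{notation}
Groups are finite, modules are finite dimensional, and $H^x=x^{-1}Hx$. If $S\trianglelefteq T\leq G$, and if $W$ is a module for $T/S$, then $\Indinf_{T/S}^GW$ is obtained by inflating $W$ to $T$ and inducing to $G$. For $H\leq G$ and for a $G$-module $U$, Mackey's formula and Frobenius reciprocity read
\begin{equation}\label{mackey}
\dim(\Indinf_{T/S}^GW)^H=\sum_{x\in[H\backslash G/T]}\dim W^{(H^x\cap T)S/S},
\end{equation}
\begin{equation}\label{frobenius}
\Hom_G(\Indinf_{T/S}^GW,U)\cong\Hom_{T/S}(W,U^S).
\end{equation}
\end{notation}

\begin{defnot}\label{rankone}
A $p$-group $G$ has \emph{normal $p$-rank 1} if it has no normal subgroup isomorphic to $C_p\times C_p$. Such a group is cyclic, or else $p=2$ and it is generalized quaternion, or dihedral or semidihedral of order at least~16 (\cite{gorenstein}, Theorem~5.4.10). It has a unique faithful irreducible rational representation $\Phi_G$ (\cite{book}, Section~9.3).

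If $p=2$ and $G\neq\un$, then $G$ has a unique central involution $z_G$, which lies in every non-trivial normal subgroup. So an irreducible module over $\Q$ or $\R$ is faithful if and only if $z_G$ acts on it by $-1$. Hence the faithful irreducible $\R G$-modules are exactly the irreducible summands of $\R\otimes\Phi_G$. This last statement also holds for $G=\un$.
\end{defnot}

\begin{defnot}
Let $Q$ be a subgroup of a $p$-group $P$. Put $\N{Q}=N_P(Q)/Q$, and let $Z_P(Q)$ be the preimage in $N_P(Q)$ of the centre of $\N{Q}$. One says that $Q$ is \emph{genetic} when $\N{Q}$ has normal $p$-rank~1 and
\[
Q^x\cap Z_P(Q)\not\leq Q\quad\text{for all }x\in P\setminus N_P(Q).
\]
Genetic subgroups $Q$ and $R$ are \emph{linked} when $Q^x\cap Z_P(R)\leq R$ and $R^y\cap Z_P(Q)\leq Q$ for some $x,y\in P$. Being linked is an equivalence relation, and a \emph{genetic basis} of $P$ consists of one subgroup from each class.
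\end{defnot}

\begin{theorem}[Roquette, Bouc; \cite{book}, Theorems 9.5.6 and 9.6.1]\label{bijection}
If $\mathcal{G}$ is a genetic basis of a $p$-group $P$, then the modules
\[
V_Q=\Indinf_{\N{Q}}^P\Phi_{\N{Q}},\qquad Q\in\mathcal{G},
\]
form a complete list of pairwise non-isomorphic irreducible $\Q P$-modules.
\end{theorem}

The \emph{type} of $V_Q$ is the isomorphism class of $\N{Q}$. The trivial module corresponds to $Q=P$. It is the only one of trivial type, since $N_P(Q)>Q$ for $Q<P$.

\begin{lemma}\label{genetic}
Let $\mathcal{G}$ be a genetic basis of a $2$-group $P$. Let $Q\in\mathcal{G}$, let $W$ be a faithful irreducible $\R\N{Q}$-module, and put $U=\Indinf_{\N{Q}}^PW$.
\begin{enumerate}
\item $U^Q\cong W$, and $U$ is irreducible.
\item If $R\in\mathcal{G}$ and $R\neq Q$, then the $\R\N{R}$-module $U^R$ has no faithful irreducible summand.
\end{enumerate}
Moreover, every irreducible $\R P$-module is such a module $U$.
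\end{lemma}

\begin{proof}
Let $x\in P\setminus N_P(Q)$. The image of $Q^x\cap N_P(Q)$ in $\N{Q}$ meets the centre non-trivially, so it contains $z_{\N{Q}}$, and it fixes no non-zero vector of~$W$. Thus for $H=Q$ only the trivial double coset contributes to (\ref{mackey}), and $U^Q$ is the canonical copy of $W$ in $U$. By (\ref{frobenius}), the algebra embedding $\End_{\N{Q}}(W)\to\End_P(U)$ is onto. So $\End_P(U)$ is a division algebra, and $U$ is irreducible.

If $W'$ were a faithful irreducible summand of $U^R$, then (\ref{frobenius}) would give a non-zero map $\Indinf_{\N{R}}^PW'\to U$. These two modules are summands of $\R\otimes V_R$ and $\R\otimes V_Q$ respectively, so this contradicts $\Hom_P(V_R,V_Q)=0$.

Finally, an irreducible $\R P$-module is a summand of $\R\otimes\Q P$, hence of some $\R\otimes V_Q=\Indinf_{\N{Q}}^P(\R\otimes\Phi_{\N{Q}})$. By Assertion~1, this is a direct sum of irreducible modules of the stated form.
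\end{proof}

\section{Units and the four-term identity}

\begin{notation}
An element $u$ of $B(G)$ is determined by its numbers of fixed points $|u^H|$, for $H\leq G$, and it is a unit if and only if they are all $\pm1$. To a unit $u$ and to an $\R G$-module $U$ we attach functions $f_u$ and $d_U$ from the set of subgroups of $G$ to $\F_2$, defined by
\[
|u^H|=(-1)^{f_u(H)},\qquad d_U(H)=\dim U^H \bmod 2.
\]
Then $u\mapsto f_u$ is injective, $f_{uv}=f_u+f_v$, and $d_{U\oplus U'}=d_U+d_{U'}$.
\end{notation}

Recall two of the operations of the biset functor $B^\times$ (\cite{book}, Section~11.2). Deflation to $G/N$ takes fixed points under $N$. Inflation followed by tensor induction is the homomorphism $\Teninf_{T/S}^G:B^\times(T/S)\to B^\times(G)$ such that $u=\Teninf_{T/S}^Gv$ satisfies
\[
f_u(H)=\sum_{x\in[H\backslash G/T]}f_v\big((H^x\cap T)S/S\big).
\]
Comparing with (\ref{mackey}), we get
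\begin{equation}\label{compare}
f_v=d_W\quad\Longrightarrow\quad f_{\Teninf_{T/S}^Gv}=d_{\Indinf_{T/S}^GW}.
\end{equation}

\begin{definition}
A unit $u\in B^\times(G)$ is \emph{faithful} if all its proper deflations are trivial, that is, if $f_u(H)=0$ whenever $H$ contains a non-trivial normal subgroup of $G$. The faithful units form a subgroup $\partial B^\times(G)$. To say that the $p$-biset functor $B^\times$ is \emph{rational} means that
\[
\mathcal{I}_\mathcal{G}=\bigoplus_{Q\in\mathcal{G}}\Teninf_{\N{Q}}^P:\ \bigoplus_{Q\in\mathcal{G}}\partial B^\times(\N{Q})\longrightarrow B^\times(P)
\]
is bijective, for every $p$-group $P$ and every genetic basis $\mathcal{G}$ of $P$.
\end{definition}

\begin{definition}
A \emph{Yoshida function} on $G$ is a function $f$ from the set of subgroups of $G$ to $\F_2$, constant on conjugacy classes, such that
\[
f(H)+f(H\gen{x})+f(H\gen{y})+f(H\gen{xy})=0 \tag{Y}
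\]
for all $H\leq G$ and all $x,y\in N_G(H)$.
\end{definition}

In other words, the map $x\mapsto f(H)+f(H\gen{x})$ is a homomorphism from $N_G(H)$ to $\F_2$. Yoshida functions form a vector space. If $f$ is one of them, and if $S\trianglelefteq T\leq G$, then $H/S\mapsto f(H)$ is a Yoshida function on $T/S$.

\begin{lemma}[see \cite{yoshida}, Proposition 6.5]\label{yoshida}
For any unit $u\in B^\times(G)$ and any $\R G$-module $U$, the functions $f_u$ and $d_U$ are Yoshida functions.
\end{lemma}

\begin{proof}
Both are constant on conjugacy classes. Fix $H\leq G$, and write $u=X-Y$ for $G$-sets $X$ and $Y$. The function $\theta(x)=|u^{H\gen{x}}|$ on $N_G(H)$ is the difference of the permutation characters of $X^H$ and $Y^H$. Its values are $\pm1$, so it has norm~1. Hence $\theta(1)\theta$ is an irreducible character of degree~1, and this is (Y) for $f_u$.

The non-real eigenvalues of $x\in N_G(H)$ on $U^H$ are roots of unity which come in conjugate pairs. So $\det(x\mid U^H)=(-1)^{d_U(H)+d_U(H\gen{x})}$, and (Y) for $d_U$ is the multiplicativity of the determinant.
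\end{proof}

\section{Faithful elements for groups of normal 2-rank 1}

\begin{notation}\label{upsilon}
For the following groups $G$, define $\upsilon_G\in B(G)$ and a faithful irreducible $\R G$-module $W_G$.
\begin{itemize}
\item If $G=\un$, then $\upsilon_G=-G/G$ and $W_G=\R$.
\item If $|G|=2$, then $\upsilon_G=G/G-G/\un$, and $W_G$ is the sign module.
\item If $G$ is a dihedral 2-group of order at least 16, then
\[
\upsilon_G=G/G+G/\un-G/I-G/J,
\]
where $I$ and $J$ represent the two classes of non-central subgroups of order~2, and $W_G$ is the plane on which $G$ acts as the symmetry group of a regular polygon.
\end{itemize}
In the first two cases $|\upsilon_G^H|=-1$ for $H=\un$. In the third case $|\upsilon_G^H|=-1$ for $H$ conjugate to $I$ or $J$, because $|N_G(H):H|=2$. For all other $H$, we have $|\upsilon_G^H|=1$. So $\upsilon_G$ is a non-trivial faithful unit, and $f_{\upsilon_G}=d_{W_G}$.
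\end{notation}

\begin{lemma}\label{base}
Let $G$ be a non-trivial $2$-group of normal $2$-rank $1$. Let $f$ be a non-zero Yoshida function on $G$, vanishing on the subgroups which contain~$z_G$. Then $G$ has order $2$ or is dihedral, and $f=d_{W_G}$.
\end{lemma}

\begin{proof}
This is clear if $|G|=2$. Otherwise $G$ has a cyclic subgroup $C=\gen{c}$ of order at least~4 and index at most~2, and $z_G\in\gen{c^2}$. Apply (Y) with $H=\un$. The choice $x=y=c$ gives $f(\un)=f(\gen{c^2})=0$. Hence $\chi(x)=f(\gen{x})$ is a homomorphism from $G$ to $\F_2$, and it vanishes on $C$.

Any subgroup on which $f$ is non-zero is non-trivial and meets $C$ trivially, so it has order~2. Since $f\neq0$, it follows that $\chi\neq0$, and that $\chi$ has kernel~$C$. Thus every $x\in G\setminus C$ satisfies $f(\gen{x})=1$, and is therefore an involution. So $G$ is dihedral, and $f$ is non-zero exactly on its non-central subgroups of order~2.
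\end{proof}

By Lemma~\ref{yoshida}, this applies to $f_u$ for any faithful unit $u\neq1$. Hence:

\begin{corollary}\label{faithful}
Let $G$ be a $2$-group of normal $2$-rank $1$. If $G$ is trivial, of order $2$, or dihedral, then $\partial B^\times(G)=\{1,\upsilon_G\}$. Otherwise $\partial B^\times(G)=\{1\}$.
\end{corollary}

\section{Yoshida functions on 2-groups}

\begin{theorem}\label{real}
Every Yoshida function $f$ on a $2$-group $P$ is equal to $d_U$ for some $\R P$-module $U$.
\end{theorem}

\begin{proof}
We use induction on $|P|$. If $P=\un$, take $U=0$ or $U=\R$. Let $P\neq\un$. If $\un\neq S\trianglelefteq T\leq P$, then the induction hypothesis for $T/S$ gives, after inflation, an $\R T$-module $U_{T,S}$ such that
\[
d_{U_{T,S}}(H)=f(HS)\quad\text{for all }H\leq T.
\]
Choose a central involution $z$ of $P$. If $P$ has a normal four-group $E$, choose $z$ in $E$. By Lemma~\ref{yoshida} we may replace $f$ by $f+d_{U_{P,\gen{z}}}$. So we assume from now on that $f$ vanishes on the subgroups which contain $z$.

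If $P$ has no normal four-group, Lemma~\ref{base} finishes the proof. Otherwise write $E=\{1,z,a,b\}$ and $C=C_P(E)$. Then $|P:C|\leq2$, and each element of $P\setminus C$ exchanges $a$ and $b$ by conjugation.

Let $H\leq C$. Since $ab=z$, the identity (Y) with $x=a$ and $y=b$ gives
\begin{equation}\label{inside}
f(H)=f(H\gen{a})+f(H\gen{b}).
\end{equation}
Now let $H\not\leq C$. Put $K=H\cap C$ and choose $h\in H\setminus C$, so that $H=K\gen{h}$ and $h^2\in K$. Since $(hb)^2=h^2ab=h^2z$, the group $K\gen{hb}$ contains $z$. So (Y) for the subgroup $K$, with $x=h$ and $y=b$, gives $f(H)=f(K)+f(K\gen{b})$. By (\ref{inside}) applied to $K$, this says that
\begin{equation}\label{outside}
f(H)=f\big((H\cap C)\gen{a}\big).
\end{equation}

If $C=P$, then (\ref{inside}) shows that $U=U_{P,\gen{a}}\oplus U_{P,\gen{b}}$ has the required property. If $C\neq P$, take $U=\Ind_C^PU_{C,\gen{a}}$, and let $t\in P\setminus C$. By (\ref{mackey}),
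\[
d_U(H)=\begin{cases}
f(H\gen{a})+f(H^t\gen{a})&\text{if }H\leq C,\\
f\big((H\cap C)\gen{a}\big)&\text{if }H\not\leq C.
\end{cases}
\]
As $H^t\gen{a}=(H\gen{b})^t$, these are the right hand sides of (\ref{inside}) and (\ref{outside}). Hence $d_U=f$.
\end{proof}

\section{The structure of $B^\times$ for $p$-groups}

\begin{theorem}[Bouc; \cite{units}, Theorem 7.4]\label{main}
Let $\mathcal{G}$ be a genetic basis of a $p$-group $P$, and let $\mathcal{H}$ be the set of those $Q\in\mathcal{G}$ for which $\N{Q}$ is trivial, of order $2$, or dihedral. Then the units
\[
u_Q=\Teninf_{\N{Q}}^P\upsilon_{\N{Q}},\qquad Q\in\mathcal{H},
\]
form an $\F_2$-basis of $B^\times(P)$. So the rank of $B^\times(P)$ counts the irreducible $\Q P$-modules, up to isomorphism, of trivial, order $2$ or dihedral type. If $p$ is odd, then $B^\times(P)=\{\pm1\}$.
\end{theorem}

\begin{proof}
If $p$ is odd, the congruences $|u^H|\equiv|u^{\un}|\pmod p$ force any unit $u$ to be $\pm1$. Since $\mathcal{H}=\{P\}$ and $u_P=-1$, the theorem holds in this case.

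Let $p=2$. For $Q\in\mathcal{H}$, put $U_Q=\Indinf_{\N{Q}}^PW_{\N{Q}}$. Then $f_{u_Q}=d_{U_Q}$, by (\ref{compare}) and Notation~\ref{upsilon}.

\emph{The $u_Q$ generate $B^\times(P)$.} By Lemma~\ref{yoshida} and Theorem~\ref{real}, if $u$ is a unit, then $f_u$ is a sum of functions $d_U$ with $U$ irreducible. By Lemma~\ref{genetic}, each such $U$ has the form $\Indinf_{\N{Q}}^PW$, with $Q\in\mathcal{G}$ and $W$ faithful and irreducible. If $Q=P$, then $U=U_P$. Otherwise $d_W$ is a Yoshida function which vanishes on the subgroups containing $z_{\N{Q}}$. By Lemma~\ref{base}, either $d_W=0$, or $Q\in\mathcal{H}$ and $d_W=d_{W_{\N{Q}}}$. By (\ref{mackey}), the function $d_U$ is then equal to $0$ or to $f_{u_Q}$. So $u$ is a product of units $u_Q$.

\emph{The $u_Q$ are independent.} Let $\mathcal{A}$ be a non-empty subset of $\mathcal{H}$, and put $U=\bigoplus_{Q\in\mathcal{A}}U_Q$. We have to show that $d_U\neq0$. Choose $R\in\mathcal{A}$. If $R=P$, then $\dim U^P=1$ by Lemma~\ref{genetic}, and we are done. Otherwise, let $\widehat{R}/R$ be the subgroup generated by $z_{\N{R}}$. By Lemma~\ref{genetic}, this involution acts trivially on $(U_Q)^R$ for $Q\neq R$, while $(U_R)^R\cong W_{\N{R}}$, on which it acts by $-1$. Thus $U^R\cong W_{\N{R}}\oplus U^{\widehat{R}}$ as $\R\N{R}$-modules, and
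\[
d_U(H)+d_U(H\widehat{R})=d_{W_{\N{R}}}(H/R)\quad\text{for }R\leq H\leq N_P(R).
\]
The right hand side is not identically zero, so $d_U\neq0$.

The statement on the rank now follows from Theorem~\ref{bijection}.
\end{proof}

\begin{corollary}[\cite{units}, Corollary 7.3]
For every prime $p$, the $p$-biset functor $B^\times$ is rational.
\end{corollary}

\begin{proof}
The units $\upsilon_{\N{Q}}$, for $Q\in\mathcal{H}$, form a basis of the source of $\mathcal{I}_\mathcal{G}$. For $p=2$ this is Corollary~\ref{faithful}. For odd $p$ it holds because $-1$ is faithful only for the trivial group. By Theorem~\ref{main}, the map $\mathcal{I}_\mathcal{G}$ sends this basis to a basis of $B^\times(P)$.
\end{proof}

The key step of the original proof is now a consequence as well.

\begin{corollary}[\cite{units}, Theorem 7.2]
Let $P$ be a $p$-group, and $u\in B^\times(P)$. Then the linear form $P/H\mapsto f_u(H)$ on $B(P)$ factors through the natural map $B(P)\to R_\Q(P)$.
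\end{corollary}

\begin{proof}
Write $f_u=d_U$, using Theorem~\ref{real} if $p=2$, and $u=\pm1$ if $p$ is odd. The linear form $V\mapsto\dim\Hom_P(\R\otimes V,U)\bmod 2$ on $R_\Q(P)$ takes the value $d_U(H)$ at $V=\Q[P/H]$.
\end{proof}

\begin{remark}
The generation argument in Theorem~\ref{main} applies to any Yoshida function. So for a 2-group, the functions $f_u$, the functions $d_U$ and the Yoshida functions are the same. For these groups, this recovers the existence of tom Dieck's units and the other half of Yoshida's criterion, neither of which was used.
\end{remark}

\begin{thebibliography}{99}

\bibitem{barker} L.~Barker. Genotypes of irreducible representations of finite $p$-groups. \emph{J. Algebra}, 306:655--681, 2006.

\bibitem{dade} S.~Bouc. The Dade group of a $p$-group. \emph{Invent. Math.}, 164:189--231, 2006.

\bibitem{units} S.~Bouc. The functor of units of Burnside rings for $p$-groups. \emph{Comment. Math. Helv.}, 82:583--615, 2007. Statement numbers refer to the preprint arXiv:math/0607703.

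\bibitem{rational} S.~Bouc. Rational $p$-biset functors. \emph{J. Algebra}, 319:1776--1800, 2008. arXiv:math/0703356.

\bibitem{book} S.~Bouc. \emph{Biset functors for finite groups}. Lecture Notes in Mathematics 1990. Springer, 2010.

\bibitem{presentation} S.~Bouc. A functorial presentation of units of Burnside rings. arXiv:2008.12175, 2020.

\bibitem{tomdieck} T.~tom Dieck. \emph{Transformation groups and representation theory}. Lecture Notes in Mathematics 766. Springer, 1979.

\bibitem{gorenstein} D.~Gorenstein. \emph{Finite groups}. Harper and Row, 1968.

\bibitem{matsuda} T.~Matsuda. On the unit groups of Burnside rings. \emph{Japan. J. Math.}, 8:71--93, 1982.

\bibitem{roquette} P.~Roquette. Realisierung von Darstellungen endlicher nilpotenter Gruppen. \emph{Arch. Math.}, 9:241--250, 1958.

\bibitem{tornehave} J.~Tornehave. The unit group for the Burnside ring of a 2-group. Aarhus Universitet Preprint Series 1983/84, no.~41, 1984.

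\bibitem{yalcin} E.~Yal\c{c}\i n. An induction theorem for the unit groups of Burnside rings of 2-groups. \emph{J. Algebra}, 289:105--127, 2005.

\bibitem{yoshida} T.~Yoshida. On the unit groups of Burnside rings. \emph{J. Math. Soc. Japan}, 42:31--64, 1990.

\end{thebibliography}

\end{document}
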